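\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\l}{\lambda}

\begin{document}
\raggedbottom
\title[Collision of orbits: an elementary proof]{Collision of orbits for
polynomial families over number fields: an elementary proof}
\author{Claude}
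\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P15; Secondary 11G35}
\keywords{collision of orbits; B\"ottcher coordinate; Fekete's theorem}

\begin{abstract}
Let $f_t(z)\in\Qbar[t][z]$ be a monic centered polynomial of degree $d\ge2$, and let $\alpha_1,\alpha_2,\beta\in\Qbar[t]$. Under four mild assumptions, Ghioca and Shadgar determined when there are infinitely many $\l\in\Qbar$ for which the $f_\l$-orbits of $\alpha_1(\l)$ and $\alpha_2(\l)$ both pass through $\beta(\l)$. We give a short, self-contained proof of their full theorem. A Vandermonde determinant replaces canonical heights and equidistribution, and a Wronskian replaces the classification of invariant curves and of commuting polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
We write $\N$ for the positive integers. Fix $d\ge 2$ and
\begin{equation}\label{eq:f}
f(z)=f_t(z)=z^d+\sum_{i=0}^{d-2}c_i(t)z^i\in\Qbar[t][z].
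\end{equation}
Setting $t=\l\in\Qbar$ gives a polynomial $f_\l$. We call $f$ \emph{constant} if all the $c_i$ are. An exponent on $f$, $g$ or $h$ denotes an iterate, and every other exponent denotes a power.

A \emph{marked point} is an element $\alpha\in\Qbar[t]$. It is \emph{preperiodic} if its orbit $\{f^n(\alpha):n\ge0\}\subset\Qbar[t]$ is finite, and \emph{active} if the degrees $\deg_tf^n(\alpha)$ are unbounded. For marked points $\alpha,\alpha_1,\alpha_2,\beta$ we put
\begin{gather*}
H(\alpha;\beta):=\{\l\in\Qbar:\ f_\l^m(\alpha(\l))=\beta(\l)\text{ for some }m\in\N\},\\
C_f(\alpha_1,\alpha_2;\beta):=H(\alpha_1;\beta)\cap H(\alpha_2;\beta).
\end{gather*}
The Chebyshev polynomial $C_d$ is defined by $C_d(x+1/x)=x^d+1/x^d$.

\subsection{Unlikely intersections for marked points}
Asking that the orbit of $\alpha_1(\l)$ reach $\beta(\l)$ at a given time imposes one equation on the single unknown $\l$. Asking the same of $\alpha_2(\l)$ imposes a second one. So $C_f(\alpha_1,\alpha_2;\beta)$ should be finite unless the marked points are related over $\Qbar[t]$. The analogous expectation for simultaneously preperiodic points, modeled on work of Masser and Zannier \cite{MZ10}, was confirmed in \cite{BD11,GHT13,BD13,FG22}. For collisions of orbits it was confirmed by Ghioca and Shadgar \cite{GS}, who also found the exact list of relations.

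\subsection{The main result}
We give a new proof of the following statement, which is \cite[Theorem~1.3.1]{GS}.

\begin{theorem}[Ghioca--Shadgar]\label{thm:main}
Let $f$ be as in \eqref{eq:f} and let $\alpha_1,\alpha_2,\beta\in\Qbar[t]$. Suppose that
\begin{itemize}
\item[(I)] $c_0\neq0$;
\item[(II)] at least one of $c_0,\dots,c_{d-2},\alpha_1,\alpha_2,\beta$ is nonconstant;
\item[(III)] $\tau^{-1}f(\tau z)\ne\pm C_d(z)$ for every $\tau\in\Qbar^*$;
\item[(IV)] neither $\alpha_1$ nor $\alpha_2$ is preperiodic.
\end{itemize}
Then $C_f(\alpha_1,\alpha_2;\beta)$ is infinite exactly when at least one of the following holds.
\begin{itemize}
\item[(A)] $f^\ell(\alpha_i)=\beta$ for some $\ell\in\N$ and $i\in\{1,2\}$.
\item[(B)] $f^{\ell_1}(\alpha_1)=f^{\ell_2}(\alpha_2)$ for some $\ell_1,\ell_2\in\N$.
\item[(C)] $f=g^k$ and $g^{\ell_1}(\alpha_1)=g^{\ell_2}(\alpha_2)=g^{\ell_3}(\beta)$ for some $g\in\Qbar[t][z]$, $k\ge2$ and $\ell_1,\ell_2,\ell_3\in\N$.
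\item[(D)] $f=g^k$ and $g^{\ell_1}(\alpha_1)=g^{\ell_2}(\alpha_2)$ for some $g\in\Qbar[t][z]$, $k\ge2$ and $\ell_1,\ell_2\in\N$, and $\beta$ is periodic under $g$, with minimal period $N_0$ satisfying $\gcd(N_0,k)\mid\ell_2-\ell_1$.
\end{itemize}
\end{theorem}

The proof in \cite{GS} relies on Ingram's theorem on the variation of canonical heights \cite{Ing13}, equidistribution on the Berkovich line \cite{BR10}, the description of commuting polynomials in \cite{GN18}, Benedetto's theorem on points of height zero \cite{Ben05}, and Laurent's theorem for tori \cite{Lau84}. Its central input is \cite[Theorem~1.3]{BD13}, which in turn rests on the Medvedev--Scanlon classification of invariant curves \cite{MS14}, and so on Ritt's theory of decompositions \cite{Rit22}.

We use none of these results. Our outside inputs are the Riemann--Hurwitz formula and the three textbook facts on number fields recalled in Section~\ref{subsec:places}.

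\subsection{Connections with earlier work}
The collision problem grew out of questions on common divisors of iterates \cite{HT17}. It has also been studied in positive characteristic \cite{AG26,LN}, on elliptic surfaces \cite{GSell}, and in families with several parameters \cite{GShigh}.

Several parts of our argument are borrowed. The plan of Section~\ref{sec:relation} is to relate the B\"ottcher coordinates of two marked points, and then to take polynomial parts in order to get an invariant curve. This plan is due to Baker and DeMarco \cite{BD13}; see also \cite{FG22}. Lemma~\ref{lem:fekete} is a form of Fekete's theorem \cite{Fek23}, in the adelic setting of Cantor \cite{Can80}. The logarithmic derivative in Lemma~\ref{lem:hit} is the device of Stothers and Mason \cite{Sto81,Mas84}. The case distinctions in Sections~\ref{subsec:cases} and~\ref{sec:direct} follow \cite{GS}.

The statement of Proposition~\ref{prop:root} is also known. It is a version of the Medvedev--Scanlon theorem for the map $(f,f)$, and its formulation with B\"ottcher series and monomials comes from Nguyen \cite[Section~4]{Ngu15}, who deduces it from \cite{MS14}. Pakovich \cite{Pak17} gave a shorter proof of the classification, which still uses Ritt's second theorem, and Lemma~\ref{lem:param} is contained in \cite[Theorem~1.3]{Pak21}. The two steps that we have not seen elsewhere are the Wronskian argument of Lemma~\ref{lem:gap} and the comparison of leading coefficients in Lemma~\ref{lem:U}.

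\subsection{Strategy of proof and outline}
Section~\ref{sec:examples} works out a model case. In Section~\ref{sec:setup} we introduce the series $\Psi$ with $f(\Psi(w))=\Psi(w^d)$ and determine when $\Psi(w^n)$ and $\Psi(\zeta w^m)$ are algebraically dependent. The ratios $m/n$ that occur form a group, and a Wronskian shows that this group is discrete. Its generator gives an iterative root $h$ of $f$, which accounts for all the dependencies.

Section~\ref{sec:converse} shows that each of (A)--(D) produces infinitely many collisions. Section~\ref{sec:bounds} bounds the collision parameters at every place. In Section~\ref{sec:relation} these bounds force the $h$-orbits of two active points to meet, and Section~\ref{sec:direct} deduces that one of (A)--(D) holds.

\section{Examples and comments on the hypotheses}\label{sec:examples}

This section is for orientation and is not used later.

\subsection{A model case}
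The arithmetic step is already visible for quadratic polynomials.

\begin{example}
Take $f=z^2+t$. Every $\l\in C_f(0,1;0)$ is an algebraic integer, and the $f_\l$-orbits of $0$ and $1$ are finite, so they lie in the disc $|z|\le2$. The polynomial $f^N(1)-f^N(0)$ has leading coefficient $2^{N-1}$. Hence $\frac18(f^4(1)-f^4(0))$ is monic and has absolute value at most $\frac12$ at $\l$ and at all its conjugates. By Fekete's theorem there are only finitely many such $\l$. In general, a factor $d^N$ appears in the same way unless the two marked points are related.
\end{example}

\subsection{The role of hypotheses (I) and (III)}
For $f=z^d$ and $f=C_d$ one has $\Psi=w$ and $\Psi=w+1/w$, so any two of the series $\Psi(w^n)$ are algebraically dependent. For $f=z^3+tz$ one has the extra relation $\Psi(-w)=-\Psi(w)$. Hypotheses (I) and (III) remove these phenomena. Their effect on the collision set is discussed in \cite[Section~2]{GS}.

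\section{Technical setup and the B\"ottcher series}\label{sec:setup}

From now on we assume (I) and (III). Let $\K$ be an algebraic closure of $\Qbar(t)$. The degree of a nonzero Laurent series in $1/t$ or in $1/w$ is the largest exponent occurring in it, and $O(w^{-j})$ denotes a series involving only exponents $\le-j$.

\subsection{Active points}
Fix an integer $\rho\ge1$ with $\deg_tc_i\le\rho$ for all $i$. If $\deg_t\gamma>\rho$, then $f(\gamma)$ and $\gamma^d$ have the same leading term. So the degrees along the orbit of an active point tend to infinity. When $f$ is constant, the active points are the nonconstant ones.

If $f=g^k$ with $g\in\Qbar[t][z]$ and $k\in\N$, then the $g$-orbit of a marked point is the union of the images of its $f$-orbit under $g^0,\dots,g^{k-1}$. Hence activity and preperiodicity may be tested with $g$ in place of $f$. In particular,
\begin{equation}\label{eq:meet}
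\text{two marked points whose $g$-orbits meet are both active or both inactive.}
\end{equation}

The next lemma is the case of Benedetto's theorem \cite{Ben05} that we need.

\begin{lemma}\label{lem:inactive}
If $\alpha$ is neither active nor preperiodic, then $f$ and $\alpha$ are constant.
\end{lemma}

\begin{proof}
The polynomials $x_n:=f^n(\alpha)$ are distinct and have bounded degree, and $x_{n+1}-x_n$ divides $f(x_{n+1})-f(x_n)=x_{n+2}-x_{n+1}$. So from some index $N$ on, these differences are constant multiples of $\delta:=x_{N+1}-x_N$. Thus $x_n=x_N+\delta y_n$ for $n\ge N$, with distinct $y_n\in\Qbar$. The polynomial
\[
\frac{f(x_N+\delta z)-x_N}{\delta}=\delta^{d-1}z^d+d\,\delta^{d-2}x_Nz^{d-1}+\cdots
\]
sends $y_n$ to $y_{n+1}$ for all $n\ge N$, so by interpolation it lies in $\Qbar[z]$. Therefore $\delta$ and $x_N$ are constant, and then so is $f$. Being inactive, $\alpha$ is constant too.
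\end{proof}

\subsection{The B\"ottcher series}\label{subsec:bottcher}
We recall the standard construction, keeping track of degrees in $t$.

\begin{lemma}\label{lem:Psi}
There is a series $\Psi(w)=w+\sum_{j\ge1}b_jw^{-j}$, with $b_j\in\Z[1/d][c_0,\dots,c_{d-2}]$ and $\deg_tb_j\le(j+1)\rho$, such that $f(\Psi(w))=\Psi(w^d)$.
\end{lemma}

\begin{proof}
With $\Psi=wY$, the equation reads $Y(w)^d+\sum_ic_iw^{i-d}Y(w)^i=Y(w^d)$. Neither side has a term in $w^{-1}$. Give $b_l$ weight $l+1$ and $c_i$ weight $d-i$. Comparing the coefficients of $w^{-j-1}$ expresses $db_j$ as an integer polynomial in $b_1,\dots,b_{j-1}$ and the $c_i$, whose monomials have weight at most $j+1$. The lemma follows by induction on $j$.
\end{proof}

Subtracting suitable multiples of $\Psi^{n-1},\dots,\Psi,1$ from $\Psi^n$, we obtain the \emph{Faber polynomials} $F_n\in\Qbar[t][z]$. They are monic of degree $n$, with $F_1=z$, and
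\begin{equation}\label{eq:faber}
F_n(\Psi(w))=w^n+O(w^{-1}).
\end{equation}

Let $\cR$ be the ring of series $E=\sum_{j\le m}e_jw^j$ with $e_j\in\Qbar[t]$ and $\deg_te_j\le-\rho j+C$ for some constant $C=C(E)$. It contains $\Psi(\zeta w^n)$ for all $\zeta\in\Qbar^*$ and $n\in\N$. If $W\in\Qbar((1/t))$ has degree greater than $\rho$, then $E(W)$ converges in $\Qbar((1/t))$, and $E\mapsto E(W)$ is a homomorphism of $\Qbar[t]$-algebras. If $e_m\neq0$, the leading term dominates once $\deg_tW$ is large enough, so that
\begin{equation}\label{eq:eval}
\deg_tE(W)=\deg_te_m+m\deg_tW.
\end{equation}

\begin{lemma}\label{lem:coord}
Let $L\subset\Qbar$ be a field containing the coefficients of the $c_i$, and let $\gamma\in L[t]$ have degree greater than $\rho$. There is $U\in L((1/t))$, with the same leading term as $\gamma$, such that for all $N\ge0$,
\begin{equation}\label{eq:coord}
f^N(\gamma)=\Psi\bigl(U^{d^N}\bigr)=U^{d^N}\bigl(1+O(t^{-d^N})\bigr).
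\end{equation}
\end{lemma}

\begin{proof}
Consider the complete set of all $U\in L((1/t))$ with the same leading term as $\gamma$. By the bound on $\deg_tb_j$, the map $U\mapsto\gamma-\sum_jb_jU^{-j}$ preserves this set and strictly lowers the degrees of nonzero differences. Its fixed point satisfies $\Psi(U)=\gamma$, which gives the first equality. The second holds because $b_jU^{-(j+1)d^N}$ has degree at most $(j+1)(\rho-d^N\deg_t\gamma)\le-d^N$.
\end{proof}

We shall use twice the following observation about a nonzero $\Theta\in\K((1/w))$:
\begin{equation}\label{eq:monomial}
\text{if $\Theta(w^q)=\Theta(w)^q$ for some $q\ge2$, then $\Theta=cw^m$ with $c^q=c$.}
\end{equation}
Indeed, $\Theta=cw^m(1+\epsilon w^{-j}+\cdots)$ with $\epsilon\ne0$ would give $1+\epsilon w^{-qj}+\dots=1+q\epsilon w^{-j}+\cdots$.

\begin{lemma}\label{lem:infinite}
Infinitely many of the $b_j$ are nonzero.
\end{lemma}

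\begin{proof}
If $\Psi=w$, then $f=z^d$, contrary to (I). Suppose that $\Psi=w+\dots+b_jw^{-j}$ with $j\ge1$ and $b_j\ne0$. The compositional inverse $\Phi$ of $\Psi$ satisfies $\Phi(f(z))=\Phi(z)^d$. So the series $\Theta:=\Phi(\Psi(1/w))=b_jw^j+\cdots$ satisfies $\Theta(w^d)=\Theta(w)^d$. By \eqref{eq:monomial}, we get $b_j^d=b_j$ and $\Psi(1/w)=\Psi(b_jw^j)$. The lowest exponents on the two sides are $-1$ and $-j^2$, so $j=1$. Write $b_1=\tau^2$, so that $\tau^{d-1}=\pm1$. Then
\[
f\bigl(\tau(x+1/x)\bigr)=f(\Psi(\tau x))=\Psi(\pm\tau x^d)=\pm\tau(x^d+1/x^d),
\]
contrary to (III).
\end{proof}

\subsection{Algebraic relations and an iterative root of $f$}\label{subsec:root}
Let $\mu$ be the group of roots of unity of order prime to $d$. This group is divisible. Put $\cM:=\{\zeta w^n:\zeta\in\mu,\ n\in\N\}$. For $u_1,u_2\in\cM$, write $u_1\sim u_2$ if $\Psi(u_1)$ and $\Psi(u_2)$ are algebraically dependent over $\K$. These series are transcendental over $\K$, so $\sim$ is an equivalence relation. The goal of this subsection is the following.

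\begin{proposition}\label{prop:root}
There are $h\in\Qbar[t][z]$ and $k\in\N$ with $f=h^k$, such that whenever $u_1\sim u_2$ and $\deg u_1\le\deg u_2$, we have $\Psi(u_2)=h^j(\Psi(u_1))$ for some $j\ge0$.
\end{proposition}

Substituting $u\in\cM$ for $w$ is an injective $\K$-algebra endomorphism of $\K((1/w))$. Hence
\begin{equation}\label{eq:subst}
u_1\sim u_2\iff u_1\circ u\sim u_2\circ u.
\end{equation}
Put
\[
\Gamma:=\{\deg u_2/\deg u_1:\ u_1\sim u_2\}\subset\Q_{>0}.
\]
By \eqref{eq:subst} and the divisibility of $\mu$, an element $m/n\in\Gamma$ in lowest terms comes from a relation $w^n\sim\zeta w^m$. Given a second relation $w^{n'}\sim\zeta'w^{m'}$, choose $\theta\in\mu$ with $\theta^{n'}=\zeta$. Substituting $w^{n'}$ in the first relation and $\theta w^m$ in the second gives $w^{nn'}\sim\zeta w^{mn'}\sim\zeta'\theta^{m'}w^{mm'}$. So $\Gamma$ is a group. It contains $d$, since $w\sim w^d$.

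\begin{lemma}\label{lem:param}
If $w^n\sim\zeta w^m$ and $\gcd(m,n)=1$, then $\Psi(w^n)$ and $\Psi(\zeta w^m)$ lie in $\K[s]$ for some $s\in\K((1/w))$ of degree $1$.
\end{lemma}

\begin{proof}
Put $x=\Psi(w^n)$ and $y=\Psi(\zeta w^m)$. Then $\K(x,y)$ is the function field of a smooth projective curve $X$, of genus $g_X$ say. As $m$ and $n$ are coprime, the restriction of $-\deg_w$ to this field is the order of vanishing at a point $P\in X$.

Choose $q=d^N>1$ with $\zeta^q=\zeta$. The substitution $w\mapsto w^q$ sends $x$ to $f^N(x)$ and $y$ to $f^N(y)$. It therefore defines a morphism $\sigma\colon X\to X$ fixing $P$, and $x\circ\sigma=f^N\circ x$ shows that $\deg\sigma=q$. Let $Z\ni P$ be the set of points at which $x$ or $y$ has a pole. Then $\sigma^{-1}(Z)=Z$, so the Riemann--Hurwitz formula gives
\[
2g_X-2\ge q(2g_X-2)+(q-1)|Z|.
\]
Hence $g_X=0$ and $|Z|\le2$. Take a generator $s=w+\cdots$ of $\K(x,y)$ with its pole at $P$. If $Z=\{P\}$, then $x,y\in\K[s]$, as required.

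Otherwise $Z=\{P,P'\}$, and we may assume that $s(P')=0$. Since $\sigma$ is surjective and fixes $P$, each of $P$ and $P'$ is its own full preimage. So $s(w^q)=s(w)^q$, and $s=w$ by \eqref{eq:monomial}. But then $\Psi(w^n)\in\K[w,1/w]$, contrary to Lemma~\ref{lem:infinite}.
\end{proof}

\begin{lemma}\label{lem:gap}
No element of $\Gamma$ lies strictly between $1$ and $1+1/d$.
\end{lemma}

\begin{proof}
Suppose that $u_1=w^n\sim u_2=\zeta w^m$, where $\gcd(m,n)=1$ and $\kappa:=m-n$ satisfies $0<d\kappa<n$. By Lemma~\ref{lem:param}, $x:=\Psi(u_1)$ and $y:=\Psi(u_2)$ lie in a ring $\K[s]$ with $\deg_ws=1$. We shall find a nonzero element of $\K[s]$ of negative degree in $w$, which is absurd.

Write $\Psi=\sum_p\psi_pw^p$, where $p$ runs through $1,-1,-2,\dots$. Differentiating in $w$, we get
\[
\frac{x'y}{n}-\frac{xy'}{m}=\frac1w\sum_{p,r}(p-r)\,\psi_p\psi_r\,u_1^pu_2^r .
\]
The left side is $s'$ times a polynomial in $s$, so it is the derivative of an element of $\K[s]$. No exponent $pn+rm$ vanishes, because $n<m<2n$. Integrating term by term, we find that $\K[s]$ contains the first of the two series
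\[
V:=\sum_{p,r}\frac{p-r}{pn+rm}\,\psi_p\psi_r\,u_1^pu_2^r,
\qquad
V_*:=\sum_{p,r}\frac{p-r}{pn+rm}\,\psi_p\psi_r\,u_1^{dp}u_2^{dr}.
\]
It contains the second as well, by the same computation for $\Psi(u_1^d)=f(x)$ and $\Psi(u_2^d)=f(y)$.

Let $j\ge2$ be minimal with $b_j\neq0$ (Lemma~\ref{lem:infinite}), and put $T:=u_2/u_1=\zeta w^\kappa$. The terms with $p=r$ vanish. The terms with $(p,r)=(-1,1)$ and $(1,-1)$ contribute $c(T+1/T)$ to $V$, where $c=-2b_1/\kappa$. Among the remaining nonzero terms, the one with $(p,r)=(-j,1)$ has strictly the largest degree, namely $-\nu$ with
\[
\nu:=jn-m\ge n-\kappa>(d-1)\kappa.
\]
Thus
\[
V=c\,(T+1/T)+\epsilon,\qquad V_*=c\,C_d(T+1/T)+\epsilon_*,
\]
where $\deg_w\epsilon=-\nu$ and $\deg_w\epsilon_*=-d\nu$. If $c=0$, then $V$ has negative degree. If $c\ne0$, Taylor's formula shows that $c\,C_d(V/c)-V_*\in\K[s]$ has the same leading term as $C_d'(T+1/T)\,\epsilon$, whose degree is $(d-1)\kappa-\nu<0$.
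\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
Suppose first that $w\sim\zeta w^m$. In Lemma~\ref{lem:param}, the series $\Psi(w)$ is then linear in $s$, so $\Psi(\zeta w^m)$ is a polynomial in $\Psi(w)$. By \eqref{eq:faber} this polynomial is $\zeta F_m$:
\begin{equation}\label{eq:graph}
w\sim\zeta w^m\quad\Longrightarrow\quad\Psi(\zeta w^m)=\zeta F_m(\Psi(w)).
\end{equation}
In particular, $w\sim\theta w$ implies $\Psi(\theta w)=\theta\Psi(w)$, whence
\[
f(\theta\Psi(w))=\Psi(\theta^dw^d)=\theta^d\Psi(w^d)=\theta^df(\Psi(w)).
\]
So $f(\theta z)=\theta^df(z)$. Setting $z=0$ and using (I), we get $\theta^d=1$, and then $\theta=1$ because $\theta\in\mu$. By \eqref{eq:subst}, it follows that equivalent monomials of the same degree are equal.

By Lemma~\ref{lem:gap}, the group $\Gamma$ is discrete in $\R_{>0}$. So it is generated by a rational number $e>1$, and $e^k=d$ for some $k\in\N$. Hence $e$ is an integer, and $w\sim\zeta w^e$ for some $\zeta\in\mu$. Put $h:=\zeta F_e\in\Qbar[t][z]$.

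Now let $u_1\sim u_2$ with $\deg u_2/\deg u_1=e^j$ and $j\ge0$. By \eqref{eq:graph}, we have $h^j(\Psi(u_1))=\Psi(u)$ for some $u\in\cM$ of the same degree as $u_2$. Since $u\sim u_1\sim u_2$, we get $u=u_2$, as required. The case $u_1=w$, $u_2=w^d$ gives $f=h^k$.
\end{proof}

\section{The converse implication in Theorem~\ref{thm:main}}\label{sec:converse}

This section proves the following half of the theorem.

\begin{proposition}\label{prop:converse}
Under hypotheses \textup{(I)--(IV)}, each of the conditions \textup{(A)--(D)} implies that $C_f(\alpha_1,\alpha_2;\beta)$ is infinite.
\end{proposition}

\subsection{One orbit and one target}
All four cases reduce to the next lemma.

\begin{lemma}\label{lem:hit}
If $\alpha$ is not preperiodic, and $\alpha$ or $\beta$ is active, then $H(\alpha;\beta)$ is infinite.
\end{lemma}

\begin{proof}
If $\alpha$ is inactive, then $f$ and $\alpha$ are constant by Lemma~\ref{lem:inactive}. The nonconstant polynomial $\beta$ takes each of the infinitely many values $f^m(\alpha)$, and we are done.

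Let $\alpha$ be active. Put $Q_m:=f^m(\alpha)-\beta$, so that $D_m:=\deg_tQ_m\to\infty$. Then $Q_{m+1}=Q_m^d+G(Q_m)$, where $G(z):=f(z+\beta)-\beta-z^d$ has degree less than $d$. Moreover $G\ne0$, since its coefficient of $z^{d-1}$ is $d\beta$, and $G(0)=c_0$ if $\beta=0$. So for large $m$, the rational function $\phi:=Q_{m+1}/Q_m^d$ is not identically $1$, and $\phi-1$ vanishes at $t=\infty$ to order at least $D_m-O(1)$. Hence $\phi'/\phi$ is nonzero and also vanishes there to order at least $D_m-O(1)$. Its poles are simple and lie among the roots of $Q_mQ_{m+1}$. Therefore $|H(\alpha;\beta)|\ge D_m-O(1)$ for all large $m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:converse}}\label{subsec:cases}
Write $C:=C_f(\alpha_1,\alpha_2;\beta)$. At least one of $\alpha_1,\alpha_2,\beta$ is active, since otherwise Lemma~\ref{lem:inactive} and (IV) would contradict (II). In each case we exhibit a subset $H(\alpha;\beta)$ of $C$. Lemma~\ref{lem:hit} applies to it by \eqref{eq:meet} and (IV).

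\emph{Case} (A). Say $i=1$. Then $\alpha_2$ or $\beta$ is active, and $H(\alpha_2;\beta)\subset C$.

\emph{Case} (B). Here $\alpha_1$ or $\beta$ is active, and $H(f^{\ell_1}(\alpha_1);\beta)\subset C$.

\emph{Case} (C). All three points are active, and so is $g(\beta)$. Let $\l\in H(g(\beta);\beta)$. Then $g_\l^{km+1}$ fixes $\beta(\l)$ for some $m$. So $\beta(\l)$ lies on a $g_\l$-cycle of length prime to $k$, which is also a single $f_\l$-cycle. This cycle contains $f_\l^{\ell_i}(\alpha_i(\l))$ for $i=1,2$, so $\l\in C$.

\emph{Case} (D). Here $\alpha_1$ or $\beta$ is active. Let $\l\in H(f^{\ell_1}(\alpha_1);\beta)$, so that $g_\l^{km}(\alpha_1(\l))=\beta(\l)$ for some $m>\ell_1$. Then
\[
g_\l^{km+\ell_2-\ell_1+jN_0}(\alpha_2(\l))=\beta(\l)\quad\text{for all }j\ge0.
\]
Since $\gcd(N_0,k)\mid\ell_2-\ell_1$, the exponent is a multiple of $k$ for some $j$, so $\l\in C$.\qed

\section{Bounds for the collision parameters}\label{sec:bounds}

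\subsection{Absolute values}\label{subsec:places}
Let $L$ be a number field containing the coefficients of the $c_i$ and of the finitely many marked points under consideration. For each place $v$ of $L$, let $n_v$ be the local degree, and fix an absolute value $|\cdot|_v$ on $\Qbar$ above $v$ that extends the usual one on $\Q$. We use three standard facts.
\begin{itemize}
\item The product formula: $\prod_v|x|_v^{n_v}=1$ for $x\in L^*$.
\item Kronecker's theorem: if $x\in L^*$ and $|x|_v\le1$ for all $v$, then $x$ is a root of unity.
\item If real numbers $B_v\ge1$ equal $1$ for almost all $v$, then only finitely many $x\in L$ satisfy $|x|_v\le B_v$ for all $v$. (They form a bounded subset of a lattice in $L\otimes\R$.)
\end{itemize}

\subsection{An orbit is bounded until it reaches the target}

\begin{lemma}\label{lem:escape}
Let $\alpha,\beta\in L[t]$, with $\alpha$ active. There are $N_1\in\N$ and numbers $B_v\ge1$, equal to $1$ for almost all $v$, with the following property. If $f_\l^m(\alpha(\l))=\beta(\l)$ with $m\ge N_1$, then for every $v$,
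\[
|\l|_v\le B_v\qquad\text{and}\qquad|f_\l^n(\alpha(\l))|_v\le B_v\quad(0\le n\le m).
\]
\end{lemma}

\begin{proof}
Put $R_v(\l):=\varepsilon_v\max\{1,|\beta(\l)|_v,|c_0(\l)|_v,\dots,|c_{d-2}(\l)|_v\}$, where $\varepsilon_v=2$ for archimedean $v$ and $\varepsilon_v=1$ otherwise. By the triangle inequality, $|z|_v>R_v(\l)$ implies $|f_\l(z)|_v>|z|_v$. An orbit that leaves the disc of radius $R_v(\l)$ therefore never reaches $\beta(\l)$ afterwards. So $|f_\l^n(\alpha(\l))|_v\le R_v(\l)$ for $0\le n\le m$.

Choose $N_1$ so that $P:=f^{N_1}(\alpha)$ has degree greater than $\rho$ and $\deg_t\beta$. Then the inequality $|P(\l)|_v\le R_v(\l)$ bounds $|\l|_v$, and hence $R_v(\l)$, in terms of $v$ alone. Both bounds can be taken equal to $1$ if $v$ is nonarchimedean, the coefficients of $P$, $\beta$ and the $c_i$ are $v$-integral, and the leading coefficient of $P$ is a $v$-unit.
\end{proof}

\subsection{Fekete's inequality}
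For a nonconstant $P\in L[t]$ with leading coefficient $\lc(P)$, and a set $\Lambda\subset\Qbar$, put
\[
r_v(P,\Lambda):=\Bigl(\sup_{\l\in\Lambda}|P(\l)/\lc(P)|_v\Bigr)^{1/\deg P}.
\]

\begin{lemma}\label{lem:fekete}
Let $S$ be a finite set of places containing the archimedean ones. Let $\Lambda\subset\Qbar$ be infinite, stable under $\Gal(\Qbar/L)$, bounded at each $v\in S$, and contained in the closed unit disc at each $v\notin S$. Then for any nonconstant polynomials $P_v\in L[t]$ $(v\in S)$,
\[
\prod_{v\in S}r_v(P_v,\Lambda)^{n_v}\ge1.
\]
\end{lemma}

\begin{proof}
We may take the $P_v$ monic. Write $r_v:=r_v(P_v,\Lambda)$, which is positive since $\Lambda$ is infinite. Let $\Delta=\det(\l_i^j)_{0\le i,j<M}$ be the Vandermonde determinant of a Galois-stable set of $M$ elements of $\Lambda$. Then $\Delta^2\in L^*$, and $|\Delta|_v\le1$ for $v\notin S$.

Let $v\in S$, and write $j=q\deg P_v+l$ with $0\le l<\deg P_v$. The polynomial $t^lP_v^q$ is monic of degree $j$, and is bounded on $\Lambda$ by $K_vr_v^j$, with $K_v$ independent of $j$. Using these polynomials in place of the $t^j$ does not change $\Delta$, so
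\[
|\Delta|_v\le M!\,K_v^M\,r_v^{M(M-1)/2}.
\]
Apply the product formula to $\Delta^2$, take $M(M-1)$-th roots, and let $M\to\infty$.
\end{proof}

\section{From collisions to an orbit relation}\label{sec:relation}

Let $h$ be the polynomial of Proposition~\ref{prop:root}. This section proves the following.

\begin{proposition}\label{prop:relation}
Let $\gamma_1,\gamma_2,\beta$ be marked points, with $\gamma_1$ and $\gamma_2$ active. Suppose that
\[
\Lambda_N:=C_f(f^N(\gamma_1),f^N(\gamma_2);\beta)
\]
is infinite for every $N\ge0$. Then $h^{\ell_1}(\gamma_1)=h^{\ell_2}(\gamma_2)$ for some $\ell_1,\ell_2\in\N$.
\end{proposition}

\subsection{Setup}
We are free to replace $(\gamma_1,\gamma_2)$ by $(f^N(\gamma_1),f^N(\gamma_2))$. By Lemma~\ref{lem:escape}, we may thus assume that $\deg_t\gamma_i>\rho$ and that
\begin{equation}\label{eq:bounds}
|\l|_v\le B_v,\qquad|f_\l^N(\gamma_i(\l))|_v\le B_v\qquad(N\ge0,\ \l\in\Lambda_N,\ i=1,2),
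\end{equation}
where $B_v\ge1$, with equality for almost all $v$. The sets $\Lambda_N$ are Galois-stable and decrease with $N$.

Let $U_i\in L((1/t))$ be attached to $\gamma_i$ by Lemma~\ref{lem:coord}. Let $a_1,a_2\in\N$ be coprime with $a_1\deg_t\gamma_1=a_2\deg_t\gamma_2=:D$, and put $A_i:=\lc(\gamma_i)^{a_i}$. By \eqref{eq:coord}, the polynomial
\begin{equation}\label{eq:P}
P_{i,N}:=\bigl(f^N(\gamma_i)\bigr)^{a_i}=U_i^{a_id^N}\bigl(1+O(t^{-d^N})\bigr)
\end{equation}
has degree $Dd^N$ and leading coefficient $A_i^{d^N}$. By \eqref{eq:bounds}, we have $|P_{i,N}|_v\le B_v^D$ on $\Lambda_N$.

\subsection{Comparing the two B\"ottcher coordinates}

\begin{lemma}\label{lem:U}
The number $\eta:=A_2/A_1$ is a root of unity, and $U_2^{a_2}=\eta\,U_1^{a_1}$.
\end{lemma}

\begin{proof}
We claim that for every place $v$, every $N\ge0$ and every nonconstant $R\in L[t]$,
\begin{equation}\label{eq:lc}
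|\lc(R)|_v\le|A_1|_v^{\deg R/D}\,\sup_{\l\in\Lambda_N}|R(\l)|_v.
\end{equation}
Let $S$ consist of $v$, the archimedean places, and the places $v'$ with $B_{v'}>1$ or $|A_1|_{v'}\ne1$. For $n\ge N$, apply Lemma~\ref{lem:fekete} to $\Lambda_n$, using $R$ at $v$ and $P_{1,n}$ at each other $v'\in S$. We have
\[
r_v(R,\Lambda_n)\le r_v(R,\Lambda_N),\qquad
r_{v'}(P_{1,n},\Lambda_n)\le B_{v'}^{1/d^n}|A_1|_{v'}^{-1/D}.
\]
Letting $n\to\infty$ and using the product formula for $A_1$, we get $r_v(R,\Lambda_N)\,|A_1|_v^{1/D}\ge1$, which is \eqref{eq:lc}.

For $R=P_{2,N}$, inequality \eqref{eq:lc} gives $|\eta|_v^{d^N}\le B_v^D$ for all $N$. So $|\eta|_v\le1$ for every $v$, and $\eta$ is a root of unity.

Suppose now that $U_2^{a_2}\ne\eta U_1^{a_1}$. Then
\[
U_2^{a_2}=\eta\,U_1^{a_1}\,(1+\epsilon t^{-\kappa}+\cdots)\qquad\text{with }\epsilon\in L^*,\ \kappa\in\N.
\]
Raise this to the power $d^N>\kappa$ and use \eqref{eq:P}. We find that $R:=P_{2,N}-\eta^{d^N}P_{1,N}$ has leading term $d^N\epsilon A_2^{d^N}t^{Dd^N-\kappa}$. At an archimedean place $v$ we have $|A_1|_v=|A_2|_v$, and $|R|_v\le2B_v^D$ on $\Lambda_N$. So \eqref{eq:lc} becomes
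\[
d^N|\epsilon|_v\le2B_v^D\,|A_1|_v^{-\kappa/D},
\]
which is false for large $N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:relation}}
Passing to $f^N(\gamma_i)$ replaces $U_i$ by $U_i^{d^N}$ and $\eta$ by $\eta^{d^N}$, so we may assume that $\eta\in\mu$. Choose $p,r\in\Z$ with $pa_2+ra_1=1$, and put
\[
W:=U_1^pU_2^r,\qquad u_1:=\eta^{-r}w^{a_2},\qquad u_2:=\eta^pw^{a_1}.
\]
Then $u_2^{a_2}=\eta u_1^{a_1}$, and Lemma~\ref{lem:U} gives $u_i(W)=U_i$. In particular $\deg_tW>0$. There are infinitely many $q=d^N$ with $\eta^q=\eta$, and for these,
\begin{equation}\label{eq:Wq}
\Psi(u_i(W^q))=\Psi(U_i^q)=f^N(\gamma_i).
\end{equation}
Consider
\[
E(w):=F_{a_2}(\Psi(u_2))-\eta F_{a_1}(\Psi(u_1))\in\cR.
\]
By \eqref{eq:faber}, we have $E=O(w^{-1})$. If $E\neq0$, then \eqref{eq:eval} shows that $E(W^q)$ is nonzero and has negative degree in $t$ for large $q$. But $E(W^q)\in\Qbar[t]$ by \eqref{eq:Wq}. Hence $E=0$, and so $u_1\sim u_2$.

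By Proposition~\ref{prop:root}, after exchanging the indices if necessary, $\Psi(u_2)=h^j(\Psi(u_1))$ for some $j\ge0$. Evaluating at $W^q$ for a large $q=d^N$ as in \eqref{eq:Wq}, we get $f^N(\gamma_2)=h^j(f^N(\gamma_1))$. Since $f=h^k$, this is the required relation.\qed

\section{Proof of the direct implication in Theorem~\ref{thm:main}}\label{sec:direct}

Together with Proposition~\ref{prop:converse}, the following statement proves Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:direct}
Assume \textup{(I)--(IV)}. If $C_f(\alpha_1,\alpha_2;\beta)$ is infinite and both \textup{(A)} and \textup{(B)} fail, then \textup{(C)} or \textup{(D)} holds.
\end{proposition}

Since (A) fails, each polynomial $f^m(\alpha_i)-\beta$ with $m\in\N$ has only finitely many roots. Hence $\Lambda_N:=C_f(f^N(\alpha_1),f^N(\alpha_2);\beta)$ is infinite for every $N\ge0$.

\subsection{The starting points are active}

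\begin{lemma}\label{lem:bothactive}
Under the hypotheses of Proposition~\ref{prop:direct}, both $\alpha_1$ and $\alpha_2$ are active.
\end{lemma}

\begin{proof}
Suppose that $\alpha_1$, say, is inactive. Then $f$ and $\alpha_1$ are constant, by Lemma~\ref{lem:inactive}. If $\alpha_2$ were constant as well, a single collision would give (B). So $\alpha_2$ is active, and Lemma~\ref{lem:escape} gives $|\beta(\l)|_v\le B_v$ for all $v$ and all $\l\in\Lambda_N$, $N\ge N_1$. For such $\l$ we also have $\beta(\l)=f^m(\alpha_1)$ with $m>N$. Thus infinitely many of the distinct numbers $f^m(\alpha_1)\in L$ are bounded by $B_v$ at every place, which is impossible.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:direct}}
By Lemma~\ref{lem:bothactive} and Proposition~\ref{prop:relation}, we have $f=h^k$ and $h^{\ell_1}(\alpha_1)=h^{\ell_2}(\alpha_2)$ for some $\ell_1,\ell_2\in\N$. Since (B) fails, $k$ does not divide $\ell_2-\ell_1$. In particular $k\ge2$.

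Let $\l\in\Lambda_{\ell_1}$, say $f_\l^m(\alpha_1(\l))=f_\l^n(\alpha_2(\l))=\beta(\l)$ with $m,n>\ell_1$. Then
\[
h_\l^{km+\ell_2-\ell_1}(\alpha_2(\l))=\beta(\l)=h_\l^{kn}(\alpha_2(\l)),
\]
and the two exponents are different. Therefore
\begin{equation}\label{eq:period}
\text{$\beta(\l)$ is $h_\l$-periodic, with minimal period dividing $k(m-n)+\ell_2-\ell_1$.}
\end{equation}
In particular, $\beta(\l)$ is periodic under $f_\l$.

Suppose that $\beta$ is active. For every $N\ge0$, the set $C_f(f^N(\alpha_1),f^N(\beta);\beta)$ contains $\Lambda_{N+\ell_1}$, so it is infinite. By Proposition~\ref{prop:relation}, the $h$-orbit of $\beta$ meets that of $\alpha_1$. All three $h$-orbits then have a point in common, and (C) holds with $g=h$.

Suppose finally that $\beta$ is inactive. Then $\beta$ is preperiodic: otherwise $f$ and $\beta$ would be constant by Lemma~\ref{lem:inactive}, and $\beta=\beta(\l)$ would be periodic after all. Choose $\l\in\Lambda_{\ell_1}$ at which the finitely many elements of the $h$-orbit of $\beta$ take distinct values. By \eqref{eq:period}, $\beta$ is itself periodic under $h$, and its minimal period $N_0$ divides $k(m-n)+\ell_2-\ell_1$. So $\gcd(N_0,k)\mid\ell_2-\ell_1$, and (D) holds with $g=h$.\qed

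\end{document}
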